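\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}

\title[Singularity formation in ion dynamics]{A short proof of singularity formation in plasma ion dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bae, Choi and Kwon established two criteria for $C^1$ blow-up in the one-dimensional Euler--Poisson system with Boltzmann electrons. We give short proofs of both, under weaker hypotheses. In the isothermal case, a one-sided Taylor inequality bounds the electric field, and no smallness or bootstrap is needed. In the pressureless case, one integration against a sine gives blow-up, with an explicit bound on the lifespan. One clause of their pressureless theorem, a two-sided rate for $\inf_x u_x$, needs a correction. The rate holds along every collapsing particle path, and one of its two inequalities holds for the infimum, but we construct a solution for which the other fails.
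\end{abstract}

\maketitle

\section{Introduction}

Ions in an electrostatic plasma with Boltzmann electrons are modelled, in one space dimension, by
\begin{equation}\label{EP}
\left\{
\begin{aligned}
&\rho_t+(\rho u)_x=0,\\
&\rho(u_t+uu_x)+K\rho_x=-\rho\phi_x,\\
&-\phi_{xx}=\rho-e^\phi .
\end{aligned}
\right.
\end{equation}
The unknowns are the ion density $\rho>0$, the ion velocity $u$ and the potential $\phi$. The constant $K\ge0$ measures the ion temperature. One speaks of the \emph{isothermal} model if $K>0$ and of the \emph{pressureless} model if $K=0$.

For $K=0$, Liu \cite{Liu} showed that a sufficiently negative velocity gradient leads to breakdown. Bae, Choi and Kwon \cite{BCK} found that a sufficiently low density at one point does so too. They also proved gradient blow-up for $K>0$, for steep data of small amplitude. Choi, Kim, Koo and Tadmor \cite{CKKT} used Lyapunov functions in the phase plane to obtain a breakdown region for $K=0$ that contains both earlier ones. An appendix of \cite{BKK2}, which we know only from its description in the introduction of that paper, reaches this region more briefly by developing the argument of \cite{BCK}. Blow-up profiles are studied in \cite{BKK1,BKK2,BMW}.

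Our purpose is to give a simpler proof of the two theorems of \cite{BCK}, whose numbering we quote from the arXiv version. No result of that paper is assumed. Every assertion of the two theorems is recovered except one inequality, which is false in general (Proposition \ref{Counter}).

\subsection{Main results}

Let $\mathcal X=H^2(\R)\times H^2(\R)$ if $K>0$, and $\mathcal X=H^2(\R)\times H^3(\R)$ if $K=0$. As in \cite{BCK}, the data satisfy $(\rho_0-1,u_0)\in\mathcal X$ and $\inf\rho_0>0$. We use the standard local theory (\cite{LLS}; for $K>0$ see also \cite[Ch.~2]{Majda}): there is a unique maximal solution
\[
(\rho-1,u)\in C([0,T_*);\mathcal X),\qquad \phi\in C([0,T_*);H^4(\R)),
\]
with $\inf_x\rho>0$ locally uniformly in time, and $T_*$ is bounded below in terms of $\|(\rho_0-1,u_0)\|_{\mathcal X}$ and $\inf\rho_0$. In particular $(\rho,u,\phi)\to(1,0,0)$ as $|x|\to\infty$.

Two further standard facts are verified in the Appendix. First, with $U(z):=(z-1)e^z+1\ge0$, the energy
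\begin{equation}\label{H}
H(t):=\int_\R \frac12\rho u^2+K(\rho\ln\rho-\rho+1)+\frac12\phi_x^2+U(\phi)\,dx
\end{equation}
is conserved. Its four terms are nonnegative. Second,
\begin{equation}\label{Cont}
T_*<\infty\quad\Longrightarrow\quad \sup_{t<T_*}\|(\ln\rho,\,u_x,\,K\rho_x)(\cdot,t)\|_{L^\infty}=\infty .
\end{equation}

\subsubsection{Isothermal case}
The Riemann functions are $r^\pm:=u\pm\sqrt K\ln\rho$.

\begin{theorem}[$K>0$]\label{Warm}
Given $T_0,\Lambda>0$, there is $M=M(K,T_0,\Lambda)$ with the following property. Suppose that $\|\ln\rho_0\|_{L^\infty}$, $\|u_0\|_{L^\infty}$ and $H(0)$ are at most $\Lambda$, and that
\begin{equation}\label{Steep}
-\rho_0^{-1/2}\partial_xr_0^+\ge M\quad\text{or}\quad-\rho_0^{-1/2}\partial_xr_0^-\ge M\quad\text{at some point.}
\end{equation}
Then $T_*\le T_0$, and
\[
\lim_{t\nearrow T_*}\|(\rho_x,u_x)(\cdot,t)\|_{L^\infty}=\infty,\qquad
\sup_{t<T_*}\|(\rho,u,\phi,\phi_x,\phi_{xx})(\cdot,t)\|_{L^\infty}<\infty .
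\]
\end{theorem}

Theorem 1.1 of \cite{BCK} has the same conclusion. It assumes \eqref{Steep} and that $\|\rho_0-1\|_{L^\infty}$, $\|u_0\|_{L^\infty}$, $H(0)$ are at most $\delta<\delta_0$, for a suitable $\delta_0(T_0,\varepsilon)\in(0,\varepsilon)$. It follows on taking $\Lambda=1$ and $\delta_0=\frac12\min\{\varepsilon,1\}$.

The bound for $\phi_x$ in \cite{BCK} presupposes a bound for $\rho$, which in turn is derived from the bound for $\phi_x$. That loop is closed by smallness and a continuity argument. We avoid it by noting that $\phi_{xx}\le e^\phi$, whatever the density, and that a bounded function whose second derivative is bounded above has a bounded slope. The latter is the classical inequality of Landau and Glaeser \cite{Gl}. What remains is Lax's Riccati equation \cite{Lax}, used also in \cite{BCK} and, without electrons, in \cite{TW}. As Liu \cite{Liu} does for $K=0$, we discard the electron term, which has a good sign.

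\subsubsection{Pressureless case}
Put $V(z):=\big|\int_0^z\sqrt{2U(\zeta)}\,d\zeta\big|$. Its restrictions $V_+$ to $[0,\infty)$ and $V_-$ to $(-\infty,0]$ are monotone bijections onto $[0,\infty)$. Let $x(\alpha,t)$ be the particle path defined by $\dot x=u(x,t)$, $x(\alpha,0)=\alpha$. We say that it \emph{collapses} if $\rho(x(\alpha,t),t)\to\infty$ as $t\nearrow T_*$.

\begin{theorem}[$K=0$]\label{Cold}
Define $\omega>0$ by $\omega^2=\exp\big(V_-^{-1}(H(0)/2)\big)$. If
\begin{equation}\label{Low}
2\rho_0(\alpha)\le\omega^2\quad\text{for some }\alpha\in\R,
\end{equation}
then $T_*\le\pi/\omega$. Moreover, the following hold whenever $T_*<\infty$.
\begin{enumerate}
\item[(a)] Some path collapses. Along every collapsing path, $(t-T_*)u_x$ tends to $1$ or to $2$. In particular, as $t\nearrow T_*$,
\[
\sup_x\rho(x,t)\to\infty,\qquad \inf_xu_x(x,t)\le\frac{1-o(1)}{t-T_*}.
\]
\item[(b)] If $\sup_x\rho=O((T_*-t)^{-2})$, which is the case when all the limits in \textup{(a)} equal $1$, then for some $C>0$ and all $t$ near $T_*$,
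\begin{equation}\label{Reverse}
\inf_xu_x(x,t)\ge\frac{C}{t-T_*}.
\end{equation}
\end{enumerate}
\end{theorem}

The hypothesis of \cite[Theorem 1.2]{BCK} is
\begin{equation}\label{BCKcond}
2\rho_0(\alpha)<\exp\big(V_-^{-1}(H(0))\big)\quad\text{for some }\alpha\in\R .
\end{equation}
It implies \eqref{Low}, since $V_-^{-1}$ decreases. The conclusions stated there are $T_*<\infty$, $\sup_x\rho\to\infty$ and $\inf_xu_x\approx1/(t-T_*)$. What is proved there about the rate (Lemma 2.3) is a two-sided bound along a collapsing path, and (a) sharpens this. For the infimum, however, \eqref{BCKcond} does not imply \eqref{Reverse}. In Section \ref{Disc} we give a counterexample and show that the growth condition in (b) is necessary for \eqref{Reverse}.

Like \cite{ELT,BCK,CKKT}, we use the linear second-order equation satisfied by $1/\rho$ along a path. In \cite{BCK} the resulting inequality is multiplied by the derivative of the unknown, so the proof has to follow the sign of that derivative through several cases. We use instead the multiplier of Sturm's comparison theorem \cite[Ch.~XI]{Hart}, a sine over half a period. The initial derivative then drops out, and there are no cases and no phase plane.

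Section \ref{Bounds} bounds the potential, and Sections \ref{PfWarm} and \ref{PfCold} prove the two theorems. Section \ref{Disc} contains examples and is not used in the proofs.

\section{Proof of the main theorems}

\subsection{Uniform bounds of $\phi$ and $\phi_x$}\label{Bounds}

\begin{lemma}\label{Pot}
Let $K\ge0$ and $\phi_\pm:=V_\pm^{-1}(H(0)/2)$. On $\R\times[0,T_*)$,
\[
\phi_-\le\phi\le\phi_+,\qquad \phi_x^2\le2e^{\phi_+}(\phi_+-\phi_-).
\]
\end{lemma}

\begin{proof}
The first bound is the computation of \cite[Lemma 2.1]{BCK}, carried out from both ends of the line. Since $V(\phi)$ vanishes at $x=\pm\infty$,
\[
2V(\phi(x,t))\le\int_\R\sqrt{2U(\phi)}\,|\phi_x|\,dx\le\int_\R U(\phi)+\frac12\phi_x^2\,dx\le H(0).
\]
Next, $\phi_{xx}=e^\phi-\rho\le e^{\phi_+}$. Hence for every $h\in\R$,
\[
\phi_-\le\phi(x+h,t)\le\phi_++h\,\phi_x(x,t)+\tfrac12e^{\phi_+}h^2 .
\]
Take $h=-e^{-\phi_+}\phi_x(x,t)$.
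\end{proof}

\subsection{Proof of Theorem \ref{Warm}}\label{PfWarm}
Let $c=\pm\sqrt K$, $r=u+c\ln\rho$ and $D=\partial_t+(u+c)\partial_x$. By \eqref{EP},
\begin{equation}\label{Transport}
Dr=-\phi_x,\qquad D\rho=\rho\,(r_x-2u_x).
\end{equation}
Lemma \ref{Pot} gives $|\phi_x|\le E$ with $E=E(\Lambda)$. Integrating the first equation along characteristics, we get, for $t<T_*$ with $t\le T_0$,
\begin{equation}\label{Amp}
|u|+\sqrt K\,|\ln\rho|=\max_\pm|r^\pm|\le B:=(1+\sqrt K)\Lambda+ET_0 .
\end{equation}
In particular $\rho^{1/2}\ge\mu:=e^{-B/(2\sqrt K)}$ for these $t$.

Let $X(\alpha,t)$ be the flow of $u+c$, and $w=X_\alpha>0$, so that $\dot w=u_xw$. Differentiating $r(X,t)=r_0(\alpha)-\int_0^t\phi_x(X,s)\,ds$ in $\alpha$ gives $r_xw=r_0'-\int_0^t\phi_{xx}w\,ds$. Thus $r_x$ is $C^1$ along each characteristic, with $Dr_x=-u_xr_x+\rho-e^\phi$. By \eqref{Transport}, the function $f=f^\pm:=-\rho^{-1/2}r_x$ satisfies
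\begin{equation}\label{Riccati}
Df=\rho^{1/2}\big(\tfrac12f^2-1\big)+\rho^{-1/2}e^\phi .
\end{equation}

Take $M:=\max\{2,\,4/(\mu T_0)\}$, and suppose that $T_*>T_0$. Follow a characteristic on which $f(0)\ge M$. On $[0,T_0]$ we have $Df\ge\mu f^2/4>0$ as long as $f\ge2$. So $f\ge2$ throughout, and
\[
0<\frac1{f(T_0)}\le\frac1M-\frac{\mu T_0}4\le0,
\]
which is absurd. Hence $T_*\le T_0$. The bounds for $\rho,u,\phi,\phi_x$ and $\phi_{xx}=e^\phi-\rho$ now follow from \eqref{Amp} and Lemma \ref{Pot}.

Finally, $N(t):=\max_\pm\|f^\pm(\cdot,t)\|_{L^\infty}$ is comparable to $\|(\rho_x,u_x)(\cdot,t)\|_{L^\infty}$, and is unbounded by \eqref{Cont}. By \eqref{Riccati}, $|D\arctan f|\le C$ on $\R\times[0,T_*)$. Therefore $\arctan N$ is Lipschitz, and $N$ has a limit at $T_*$, which must be $\infty$. \qed

\subsection{Proof of Theorem \ref{Cold}}\label{PfCold}
Let $v(\alpha,t):=1/\rho(x(\alpha,t),t)>0$. Along a path, $\dot\rho=-\rho u_x$ and $\frac{d}{dt}u_x=-u_x^2+\rho-e^\phi$. Hence
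\begin{equation}\label{Osc}
\dot v=u_xv,\qquad \ddot v+e^\phi v=1 .
\end{equation}
By Lemma \ref{Pot}, $e^\phi\ge\omega^2$, so $\ddot v+\omega^2v\le1$. If $T_*>\pi/\omega$, then for every $\alpha$,
\[
\omega\big(v(\alpha,0)+v(\alpha,\pi/\omega)\big)=\int_0^{\pi/\omega}(\ddot v+\omega^2v)\sin\omega t\,dt\le\frac2\omega .
\]
This gives $1/\rho_0(\alpha)<2/\omega^2$ for every $\alpha$, contrary to \eqref{Low}. Thus $T_*\le\pi/\omega$.

\smallskip
\emph{Proof of} (a). Let $T_*<\infty$ and write $h=T_*-t$. The linear equation in \eqref{Osc} has a bounded coefficient and bounded data. By Gronwall's inequality, $|v|,|\dot v|,|\ddot v|\le L$ on $\R\times[0,T_*)$ for some $L$. So $v(\cdot,t)$ and $-\dot v(\cdot,t)$ converge uniformly, as $t\nearrow T_*$, to continuous functions $v_*\ge0$ and $\nu$. Each $v(\cdot,t)$ tends to $1$ at infinity, and hence so does $v_*$.

The set $Z=\{v_*=0\}$, which labels the collapsing paths, is therefore compact. If it were empty, then $\inf v_*>0$, and $\ln\rho=-\ln v$ and $u_x=\dot v/v$ would stay bounded, contrary to \eqref{Cont}. For $\alpha\in Z$ we have $\ddot v\to1$ by \eqref{Osc}, so
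\[
-\dot v=\nu+(1+o(1))h,\qquad v=\nu h+(\tfrac12+o(1))h^2 .
\]
Thus $\nu(\alpha)\ge0$, and $(t-T_*)u_x=-h\dot v/v$ tends to $1$ if $\nu(\alpha)>0$ and to $2$ if $\nu(\alpha)=0$.

\smallskip
\emph{Proof of} (b). Since $\ddot v\le1$, we have $0\le v_*\le v+h\dot v+h^2/2$. Dividing by $hv$ gives
\[
u_x\ge-\frac1h-\frac h2\,\rho ,
\]
which yields \eqref{Reverse} if $\sup_x\rho=O(h^{-2})$. Suppose now that $\nu>0$ on $Z$. There is $b>0$ such that $\nu\ge b$ on a neighbourhood of $Z$ and $v_*\ge b$ outside it. From $v\ge v_*+\nu h-Lh^2/2$ we get $v\ge bh/2$ for all $\alpha$ and all small $h$. So in this case $\sup_x\rho=O(h^{-1})$. \qed

\section{Examples and discussions}\label{Disc}

Throughout this section $K=0$.

\subsection{A numerical example revisited}
For $\rho_0=1-0.7\operatorname{sech}2x$ and $u_0=0$, breakdown is observed numerically in \cite{BCK} although \eqref{BCKcond} fails. Table 1 there lists $H(0)=0.1671$ for these data, and also $\exp(V_-^{-1}(0.0875))=0.6448$. Granting these values, $\omega^2>0.64>2\rho_0(0)$. So Theorem \ref{Cold} applies and gives $T_*<4$.

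\subsection{The rate of the infimum}
The growth condition in Theorem \ref{Cold}(b) is necessary. Indeed, assume \eqref{Reverse} and let $h=T_*-t$ be small. Along any path, $\dot v/v\ge-C/h$ on $[t-h,t]$, so $v\le e^Cv(t)$ there. By \eqref{Osc},
\[
\frac{h^2}4\big(1-e^{\phi_++C}v(t)\big)\le v(t-h)-2v(t-\tfrac h2)+v(t)\le2e^Cv(t).
\]
Hence $1/v(t)=O(h^{-2})$, uniformly in the path. The next result shows that \eqref{Reverse} can really fail.

\begin{proposition}\label{Counter}
There are data with $\rho_0-1,u_0\in\bigcap_kH^k(\R)$ and $\inf\rho_0>0$ that satisfy \eqref{BCKcond} and for which
\[
\inf_xu_x(x,t)\le-\frac1{20\,(T_*-t)^2}\quad\text{for all $t<T_*$ near $T_*$.}
\]
\end{proposition}

\begin{proof}
We prescribe the singular state at $t=0$ and solve backwards. In the mass coordinate $m$, with $v=1/\rho$ and $F=\phi_x$, system \eqref{EP} reads
\begin{equation}\label{Lag}
v_t=u_m,\qquad u_t=-F,\qquad \phi_m=vF,\qquad F_m=ve^\phi-1 .
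\end{equation}
These equations remain meaningful where $v$ vanishes.

\emph{Step 1: a solution of \eqref{Lag}.} The map
\[
(v-1,\phi,F)\mapsto(\phi_m-vF,\;F_m-ve^\phi+1)
\]
is smooth from $L^2\times H^1\times H^1$ to $L^2\times L^2$. Its derivative in $(\phi,F)$ at the origin is a Fourier multiplier with determinant $-(1+\xi^2)$, and is an isomorphism. By the implicit function theorem, the last two equations of \eqref{Lag} define $(\phi,F)\in H^1\times H^1$ as a smooth function of $v-1$ on a small ball of $L^2$. This function vanishes at the centre, and we may assume that $e^\phi\le2$ on the ball.

For small $\eta>0$, choose smooth $v_\circ,u_\circ$, with $v_\circ-1$ and $u_\circ$ supported in $(-\eta,\eta)$, such that $|u_\circ|\le1$, $0<v_\circ\le4$ for $m\ne0$, $v_\circ(m_1)=4$ for some $m_1$, and
\[
v_\circ=\tfrac12m^2+5m^4,\qquad u_\circ=\tfrac12m^2\qquad\text{near }m=0 .
\]
Both $v_\circ-1$ and $u_\circ$ are $O(\sqrt\eta)$ in $L^2$. Picard's theorem in $L^2$ solves
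\begin{equation}\label{Back}
v_{tt}=1-e^\phi v,\qquad v|_{t=0}=v_\circ,\qquad v_t|_{t=0}=u_\circ'
\end{equation}
on an interval $[-\tau,0]$. With $u:=u_\circ-\int_0^tF\,ds$, all of \eqref{Lag} holds. If $\phi,F\in C_tH^k$ with $k\ge1$, then \eqref{Back}, read as a linear equation, gives $v-1\in C^2_tH^k$. Then \eqref{Lag} gives $\phi,F\in C_tH^{k+1}$. So $v-1,u,\phi,F\in C_tH^k$ for all $k$.

\emph{Step 2: behaviour near $(m,t)=(0,0)$.} Let $|m|$ and $|t|$ be small, $t\le0$, and put $y=m+t$. By \eqref{Back},
\[
v=\tfrac12y^2+5m^4-R,\qquad R:=\int_t^0(s-t)\,(e^\phi v)(m,s)\,ds .
\]
With $\bar v:=\max_{t\le s\le0}|v(m,s)|$, we have $|R|\le t^2\bar v$ and $|R_t|\le2|t|\bar v$. Since $(m+s)^2\le m^2+y^2$ for $t\le s\le0$, it follows that $\bar v\le\frac12(m^2+y^2)+5m^4+t^2\bar v$, and so $\bar v\le m^2+y^2$. As $t^2\le2(m^2+y^2)$, we get $|R|\le4m^4+4y^4$. Therefore
\begin{equation}\label{Local}
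\tfrac14y^2+m^4\le v\le y^2+9m^4,\qquad |v_t-y|\le2|t|(m^2+y^2).
\end{equation}
Away from $m=0$, $v_\circ$ has a positive lower bound. So, after decreasing $\tau$, we have $\inf_mv>0$ for each $t\in[-\tau,0)$. At $m=-t-t^2$ we have $y=-t^2$, and \eqref{Local} gives $v\le10t^4$ and $v_t=-t^2+O(|t|^3)$. At this point, for small $|t|$,
\begin{equation}\label{Fast}
v_t/v\le-1/(20t^2).
\end{equation}

\emph{Step 3: return to \eqref{EP}.} Define $x(m,t)$ by $x_m=v$ and $x_t=u$. For $t\in[-\tau,0)$, the map $m\mapsto x$ is a diffeomorphism of $\R$ with derivative bounded above and below. As functions of $(x,t)$, the triple $(1/v,u,\phi)$ solves \eqref{EP}, with $\rho-1$ and $u$ continuous in time in every $H^k$. It breaks down at $t=0$, because $v(0,0)=0$. Since $u_x=v_t/v$, \eqref{Fast} is the asserted bound.

The energy is $H=\int\frac12u^2+v\big(\frac12F^2+U(\phi)\big)\,dm$. This expression is continuous in $t$ and is $O(\eta)$ at $t=0$. Choosing first $\eta$ and then $\tau$ small, we obtain $\exp(V_-^{-1}(H))>\frac23$ and $v(m_1,-\tau)>3$. Thus \eqref{BCKcond} holds with $-\tau$ as the initial time.
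\end{proof}

\section{Appendix}

\subsection{Conservation of energy}
Let $\mathcal E$ be the integrand in \eqref{H}. The time derivative of the Poisson equation gives $\partial_t(\frac12\phi_x^2+U(\phi))=(\phi\phi_{xt})_x+\phi\rho_t$. Together with the first two equations of \eqref{EP}, this yields
\[
\mathcal E_t+\big[\rho u\big(\tfrac12u^2+K\ln\rho+\phi\big)-\phi\phi_{xt}\big]_x=0 .
\]
Integration in $x$ gives $H(t)=H(0)$.

\subsection{The continuation principle \eqref{Cont}}
This is the usual energy estimate; compare \cite[Ch.~2]{Majda} and \cite{BKK2}. Suppose that $T_*<\infty$ and that $\ell:=\ln\rho$, $u_x$ and $K\rho_x$ are bounded. By the local theory, we reach a contradiction once $(\ell,u)$ is shown to be bounded in $\mathcal X$. We use
\begin{equation}\label{GN}
\|g_x\|_{L^4}^2\le3\|g\|_{L^\infty}\|g_{xx}\|_{L^2}.
\end{equation}
By Lemma \ref{Pot}, $\phi$ and $\phi_x$ are bounded, and $\|\phi_x\|_{L^2}^2\le2H(0)$. The identity $\phi_{xxx}=e^\phi\phi_x-\rho\ell_x$, its derivative, interpolation and \eqref{GN} then give $\|\phi_x\|_{H^3}\le C(1+\|\ell\|_{H^2})$.

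Differentiate the equations
\[
\ell_t+u\ell_x+u_x=0,\qquad u_t+uu_x+K\ell_x=-\phi_x,
\]
and integrate by parts, mollifying at top order as usual. If $K>0$, let $Y=K\|\ell\|_{H^2}^2+\|u\|_{H^2}^2$. The linear coupling terms cancel, and the transport terms are at most $C\|(\ell_x,u_x)\|_{L^\infty}Y$.

If $K=0$, let $Y=\|\ell\|_{H^2}^2+\|u\|_{H^3}^2$. The coupling term is at most $CY$. The transport terms are at most $C\|u_x\|_{L^\infty}Y$, except for $\int u_{xx}^2u_{xxx}=0$ and $\int u_{xx}\ell_x\ell_{xx}$. The last is at most $CY$ by \eqref{GN}, applied to $g=u_x$ and $g=\ell$.

In both cases $Y'\le C(1+Y)$, so $Y$ is bounded on $[0,T_*)$.

\end{document}
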